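\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\spex}{spex}
\DeclareMathOperator{\SPEX}{SPEX}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\EX}{EX}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}

\title{Non-$r$-partite spectral extremal graphs forbidding\\
an arbitrary color-critical graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

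\begin{document}
\maketitle

\begin{abstract}
Dong, Duan, Sali and Wang determined the non-bipartite $H$-free graphs of largest spectral radius when $H$ is color-critical and three-chromatic. We remove the restriction on the chromatic number. For every color-critical $H$ with $\chi(H)=r+1\ge3$ and all large $n$, we give an explicit finite rule that lists all non-$r$-partite $H$-free graphs of order $n$ with largest spectral radius. This radius is $(1-1/r)n-\gamma(H)/(r^2-r)+O(1/n)$ for an integer $\gamma(H)$, and we characterize the integers that occur. The largest is $11$ for $r=3$ and $4r^2-9r+3$ for large $r$. For a class containing every $H\supseteq K_{r+1}$, the extremal graph is unique and is given in closed form. In contrast, for each $r\ge3$ there are forbidden graphs with arbitrarily many extremal graphs, and others for which the Fang--Lin conjecture fails by linearly many edges.
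\end{abstract}

\section{Introduction}

We consider finite simple graphs, and subgraphs are not required to be induced. The adjacency matrix, spectral radius, chromatic number and size of $G$ are denoted by $A(G)$, $\rho(G)$, $\chi(G)$ and $e(G)$, and $N(v)$ is the neighborhood of a vertex $v$. The $r$-partite Tur\'an graph of order $n$ is $T_r(n)$. A graph is \emph{color-critical} if the removal of some edge lowers its chromatic number. Throughout, $H$ is color-critical, and
\[
 \chi(H)=r+1\ge3,\qquad q=r-1,\qquad h=|V(H)|,\qquad [r]=\{1,\dots,r\}.
\]
Among the $H$-free graphs $G$ of order $n$ with $\chi(G)>r$, let $\spex_{r+1}(n,H)$ be the largest spectral radius and $\ex_{r+1}(n,H)$ the largest size. The graphs attaining these values form the families $\SPEX_{r+1}(n,H)$ and $\EX_{r+1}(n,H)$. Unless stated otherwise, implicit constants may depend on everything except $n$.

Without the condition $\chi(G)>r$, the Tur\'an graph solves both problems for large $n$, by theorems of Simonovits~\cite{Sim68} and Nikiforov~\cite{Nik09}. With this condition, the spectral problem was solved for triangles by Lin, Ning and Wu~\cite{LNW}, for cliques by Li and Peng~\cite{LP}, for books by Liu and Miao~\cite{LM}, and for a class of theta graphs by Fang and Lin~\cite{FL}, who proposed the following.

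\begin{conjecture}[\cite{FL}]\label{conj}
For every $H$ and all large $n$, $\SPEX_{r+1}(n,H)\subseteq\EX_{r+1}(n,H)$.
\end{conjecture}

Dong, Duan, Sali and Wang~\cite{DDSW} recently settled the spectral problem for all $H$ with $r=2$. The extremal graph is then unique, it lies in one of three families, and a finite rule gives its parameters. They also disproved Conjecture~\ref{conj} for $r=2$.

For $r\ge3$, the results we know of concern special forbidden graphs. Wang, Chen and Zhang~\cite{WCZ} treated complete split graphs. O and Wu~\cite{OW} treated all color-critical complete multipartite graphs, and proved Conjecture~\ref{conj} under an embedding condition together with a hypothesis on $\ex_{r+1}(n,H)$. Wu and Lu~\cite{WL} gave the first counterexample to the conjecture, a five-chromatic graph on eight vertices. They did so by reducing the problem for that graph to list-coloring obstructions of bounded order.

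We solve the spectral problem for every $r$ and every $H$. The templates below, and the role of their cost, come from~\cite{WL}.

\begin{definition}\label{def:template}
A \emph{template} $T=(F,L)$ is a graph $F$ with a nonempty list $L(v)\subseteq[r]$ at each vertex. Graph terminology for $T$ refers to $F$, and subgraphs inherit the lists.

$(i)$ For positive integers $\bn=(n_1,\dots,n_r)$, the \emph{expansion} $T(\bn)$ consists of $F$, a disjoint complete $r$-partite \emph{core} with parts $Q_i$ of sizes $n_i$, and all edges from $v\in V(F)$ to $Q_i$ with $i\notin L(v)$. We give the vertices of $Q_i$ the list $\{i\}$.

$(ii)$ A vertex $v$ is \emph{exceptional} if $|L(v)|\ge2$. The \emph{weight} of a vertex $v$ is $\omega_v=(r-|L(v)|)/q$. The \emph{cost} of $T$ is
\[
 \gamma(T)=\sum_{v\in V(F)}c(|L(v)|),\qquad c(\ell)=q^2-(r-\ell)^2 .
\]
The expansion is \emph{balanced} if the $r$ numbers $n_i+\sum_{v\in V(F):\,i\in L(v)}\omega_v$ differ by at most one.

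$(iii)$ The template is an \emph{obstruction} if it is not $L$-colorable, that is, it has no proper coloring from its lists. An obstruction is \emph{critical} if all its proper subgraphs are $L$-colorable. It is \emph{admissible} if $T(h,\dots,h)$ is $H$-free. It is \emph{reduced} if
\begin{enumerate}[label=(R\arabic*),nosep]
\item no two adjacent vertices have the same one-element list;
\item each vertex with list $\{i\}$ has an exceptional neighbor whose list contains $i$;
\item $T-v$ is $L$-colorable for each exceptional vertex $v$.
\end{enumerate}
We write $\gamma(H)$ for the least cost of an admissible obstruction.
\end{definition}

The linear recursion~\eqref{eq:rec} below assigns rational numbers $a_0,a_1,\dots$ to an $n$-vertex expansion. They depend only on $T$ and the offsets $n_i-n/r$.

\begin{theorem}\label{thm:main}
Let $H$ be color-critical with $\chi(H)=r+1\ge3$, and let $\kappa=8^{r^2}h$. For all sufficiently large $n$,
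\[
 \spex_{r+1}(n,H)=\Bigl(1-\frac1r\Bigr)n-\frac{\gamma(H)}{r(r-1)}+O(n^{-1}).
\]
Consider the balanced $n$-vertex expansions of the reduced admissible obstructions of cost $\gamma(H)$ and order at most $\kappa$. The family $\SPEX_{r+1}(n,H)$ consists exactly of those among them for which $(a_1,\dots,a_{2(\kappa+r)^2})$ is lexicographically largest. The selected templates and offsets depend only on $H$ and $n\bmod r$, and each selected template has at most $2r-2$ exceptional vertices.
\end{theorem}

The next theorem identifies the costs that occur. Let $\gamma_r$ be the least cost of a critical obstruction with chromatic number greater than $r$. This number does not involve $H$, and we shall see that it is attained on at most $3r-2$ vertices.

\begin{theorem}\label{thm:range}
Let $r\ge3$. The values taken by $\gamma(H)$ are exactly the sums $c(\ell_1)+\dots+c(\ell_m)\le\gamma_r$ with $m\ge1$ and $2\le\ell_j\le r$. Moreover, $\gamma_3=11$, and $\gamma_r\le4r^2-9r+3$ with equality for all sufficiently large $r$.
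\end{theorem}

For four-chromatic $H$, the values are therefore $3,4,6,7,8,9,10,11$. It also follows that $\spex_{r+1}(n,H)>(1-1/r)n-4$ for large $n$, and that no smaller absolute constant can replace $4$. We do not evaluate $\gamma_r$ for the intermediate values of $r$.

For the least cost $c(2)=2r-3$, the rule has a closed form. Let $V_1,\dots,V_r$ be the parts of $T_r(n-1)$ in nondecreasing order of size. Form $J_{n,r}(s,t)$ by adding a vertex adjacent to $s$ vertices of $V_1$, to $t$ vertices of $V_2$, and to all of $V_3,\dots,V_r$. The Li--Peng graph $Y_r(n)$ is $J_{n,r}(1,1)$ with the edge between the chosen vertices of $V_1$ and $V_2$ removed.

Extending~\cite{DDSW}, call $(\alpha,\beta)$ a \emph{profile} of $H$ if, for some vertex $v$ and some proper $r$-coloring of $H-v$, exactly $\alpha$ neighbors of $v$ have color $1$ and exactly $\beta$ have color $2$. A pair $(s,t)$ of positive integers is \emph{feasible} if no profile has $\alpha\le s$ and $\beta\le t$.

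\begin{theorem}\label{thm:closed}
Let $r\ge3$ and let $n$ be sufficiently large.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $(1,1)$ is not a profile, then $\SPEX_{r+1}(n,H)=\{J_{n,r}(s,t)\}$. Here $s\ge t$ is the feasible pair with $s+t$ largest and, subject to this, with $s-t$ largest if $r\mid n$ and smallest if $r\nmid n$.
\item If $(1,1)$ is a profile, and the two neighbors concerned are adjacent whenever it occurs, then $\SPEX_{r+1}(n,H)=\{Y_r(n)\}$.
\end{enumerate}
In the remaining case, $\gamma(H)>2r-3$ and $K_{r+1}\nsubseteq H$.
\end{theorem}

For general $H$ the answer is a finite rule rather than a short list of families. This reflects the problem itself: Theorem~\ref{thm:realize} shows that, for $r\ge3$, the extremal templates can be prescribed within a large class. In particular, the uniqueness proved in~\cite{DDSW} fails for every $r\ge3$ (Corollary~\ref{cor:many}), and so does Conjecture~\ref{conj} (Corollary~\ref{cor:FL}).

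Section~\ref{sec:prelim} contains the tools and the spectral expansion. Section~\ref{sec:structure} reduces extremal graphs to templates, solves the case of least cost, studies $\gamma_r$, and constructs forbidden graphs with prescribed extremal graphs. Section~\ref{sec:final} deduces Theorems~\ref{thm:main} and~\ref{thm:range} and gives the applications.

\section{Preliminaries}\label{sec:prelim}

We use two known results on color-critical graphs.

\begin{lemma}[\cite{Nik09}; see also {\cite[Theorem~1.2]{ZL}}]\label{lem:nik}
For large $m$, every $H$-free graph $G$ of order $m$ satisfies $\rho(G)\le\rho(T_r(m))\le qm/r$.
\end{lemma}

\begin{lemma}[\cite{ES}]\label{lem:es}
There is $\eta_0>0$ such that, for large $m$, every $H$-free graph of order $m$ and minimum degree at least $(q/r-\eta_0)m$ is $r$-partite.
\end{lemma}

The next lemma records the basic properties of templates.

\begin{lemma}\label{lem:basic}
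Let $T=(F,L)$ be a template.
\begin{enumerate}[label=(\roman*),nosep,leftmargin=*]
\item An expansion of $T$ is non-$r$-partite if and only if $T$ is an obstruction.
\item If $T$ is admissible, then it satisfies \textup{(R1)}, all its expansions are $H$-free, and every obstruction contained in it is admissible.
\item If $T$ is critical, then adjacent vertices of $T$ have intersecting lists, no vertex of $T$ has two neighbors in $T$ with the same one-element list, and every non-$r$-partite subgraph of an expansion contains all of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The core has only one $r$-coloring up to permuting colors, which gives (i). A copy of $H$ uses at most $h$ vertices of each $Q_i$, and $H$ is contained in $K_{h,\dots,h}$ with one edge added. This gives (ii). In (iii), a failure of either of the first two statements would give an edge whose deletion leaves an obstruction. The third follows from (i).
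\end{proof}

To \emph{rewire} a vertex $w$ to a set $S\not\ni w$ is to replace $N(w)$ by $S$. For a vector $x$, write $x(S)=\sum_{v\in S}x_v$.

\begin{lemma}\label{lem:rewire}
Let $x\ge0$ be an eigenvector for $\rho(G)$ with $x_w>0$. If $S\ne N(w)$ and $x(S)\ge x(N(w))$, then rewiring $w$ to $S$ strictly increases the spectral radius.
\end{lemma}

\begin{proof}
The Rayleigh quotient of $x$ does not decrease. If the spectral radius did not increase, then $x$ would be an eigenvector of both graphs with the same eigenvalue. But the two eigenvalue equations at a vertex of $S\triangle N(w)$ differ by $x_w$.
\end{proof}

We now define the numbers $a_j$. Fix a template $T=(F,L)$ and $d\in\mathbb Q^r$ with $\sum_i d_i=-|V(F)|$. Put $\nu=n/r$, and consider those $n$ for which the numbers $n_i=\nu+d_i$ are positive integers. Let $D=\operatorname{diag}(d)$, and let $R$ be the $V(F)\times[r]$ matrix with $R_{vi}=1$ if $i\notin L(v)$ and $R_{vi}=0$ otherwise. Set
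\[
 A_0=\begin{pmatrix}\one\one^\top-I&0\\R&0\end{pmatrix},\quad
 A_1=\begin{pmatrix}(\one\one^\top-I)D&R^\top\\RD&A(F)\end{pmatrix},\quad
 \xi_0=\begin{pmatrix}\one\\\omega\end{pmatrix},\quad
 \psi=\frac1r\begin{pmatrix}\one\\0\end{pmatrix}.
\]
The eigenvalues of $A_0$ are $q$, $-1$ and $0$. The eigenvalue $q$ is simple, with right and left eigenvectors $\xi_0$ and $\psi^\top$, and $\psi^\top\xi_0=1$. Hence the equations
\begin{equation}\label{eq:rec}
 a_j=\psi^\top A_1\xi_j,\qquad
 (qI-A_0)\xi_{j+1}=A_1\xi_j-\sum_{i=0}^ja_i\xi_{j-i},\qquad
 \psi^\top\xi_{j+1}=0
\end{equation}
determine $a_j$ and $\xi_{j+1}$ for all $j\ge0$. The formula for $a_0$ in the next lemma is due to Wu and Lu~\cite{WL}.

\begin{lemma}\label{lem:expansion}
The following hold for large $n$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We have $\rho(T(\bn))=q\nu+\sum_{j\ge0}a_j\nu^{-j}$. A corresponding nonnegative eigenvector has entries $1+O(1/n)$ on the core and $\omega_v+O(1/n)$ at $v\in V(F)$.
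\item Let $p=R^\top\omega$, and let $P$ be the orthogonal projection of $\mathbb R^r$ onto $\one^\perp$. Then
\[
 a_0=-\frac{\gamma(T)}{rq},\qquad
 ra_1=\omega^\top A(F)\omega+\|Pp\|^2-\frac qr\|\omega\|^4-\frac qr\|P(d-p)\|^2 .
\]
\item If two pairs $(T,d)$, with templates of order at most $\kappa$, have the same $a_j$ for all $j\le2(\kappa+r)^2$, then their $n$-vertex expansions have equal spectral radii.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i).$ The sets $Q_i$ and the single vertices of $F$ form an equitable partition with quotient matrix $\nu A_0+A_1$. Thus $\rho/\nu$ is the largest eigenvalue of $A_0+A_1/\nu$, which is the one near $q$. As $q$ is simple, this eigenvalue and its eigenvector $\xi$, normalized by $\psi^\top\xi=1$, are analytic in $1/\nu$. Comparing coefficients gives~\eqref{eq:rec}.

$(ii).$ Since $R\one=q\omega$, we have $\psi^\top A_1=\frac qr(d^\top,\omega^\top)$. Hence $a_0=\frac qr(\|\omega\|^2-|V(F)|)=-\gamma(T)/(rq)$. Writing $\xi_1=\binom yz$, we get from~\eqref{eq:rec}
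\[
 ry=P(p-d),\qquad qz=Ry+Rd+A(F)\omega-a_0\omega .
\]
Therefore $ra_1=(qd+p)^\top y+p^\top d+\omega^\top A(F)\omega-a_0\|\omega\|^2$. As $\one^\top p=q\|\omega\|^2$, we have $p^\top d-a_0\|\omega\|^2=p^\top Pd-\frac qr\|\omega\|^4$. Finally, $(qd+p)^\top y+p^\top Pd=\|Pp\|^2-\frac qr\|P(d-p)\|^2$.

$(iii).$ Put $k=\kappa+r$. The characteristic polynomials of the two quotient matrices are monic with coefficients in $\mathbb Q[\nu]$, and their roots are $O(\nu)$. The squarefree part of their product has degree at most $2k$, and its discriminant is a nonzero polynomial in $\nu$. So, for large $\nu$, distinct roots differ by at least a constant times $\nu^{-\binom{2k}2}$. The two spectral radii differ by $O(\nu^{-2k^2-1})$, and hence coincide.
\end{proof}

We shall also need the resolvent of a complete multipartite graph.

\begin{lemma}\label{lem:resolvent}
Let $K=K_{m_1,\dots,m_r}$ and $\lambda>\rho(K)$. If $S,S'\subseteq V(K)$ meet the $i$th part in $b_i$ and $b_i'$ vertices, then their indicator vectors satisfy
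\[
 \one_S^\top(\lambda I-A(K))^{-1}\one_{S'}
 =\frac1\lambda\Bigl(|S\cap S'|-\sum_i\frac{b_ib_i'}{\lambda+m_i}\Bigr)
 +\frac{\bigl(\sum_i\frac{b_i}{\lambda+m_i}\bigr)\bigl(\sum_i\frac{b_i'}{\lambda+m_i}\bigr)}{1-\sum_i\frac{m_i}{\lambda+m_i}} .
\]
\end{lemma}

\begin{proof}
Write $\lambda I-A(K)=\Lambda-\one\one^\top$. Then $\Lambda$ is block diagonal, and its $i$th block has inverse $\lambda^{-1}(I-\one\one^\top/(\lambda+m_i))$. Apply the Sherman--Morrison formula.
\end{proof}

Let $Y$ be the path $w_1uw_2$ with lists $\{1\},\{1,2\},\{2\}$. It is a critical obstruction of cost $2r-3$. Put $\Gamma_2=2$, and $\Gamma_r=4r^2-9r+3=4q^2-q-2$ for $r\ge3$. The last lemma of this section gives the initial lower bound.

\begin{lemma}\label{lem:lower}
We have $\gamma_r\le\Gamma_r$ and $\gamma(H)\le\Gamma_r$. If $K_{r+1}\subseteq H$, then $Y$ is admissible. Moreover, $\spex_{r+1}(n,H)>qn/r-4$ for large $n$, and a template of cost at most $\Gamma_r$ has at most $2q$ exceptional vertices.
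\end{lemma}

\begin{proof}
We construct a critical obstruction on $K_{r+1}$ of cost $\Gamma_r$. For $r=2$, take the lists $\{1\},\{1,2\},\{1,2\}$. For $r\ge3$, take vertices $v_2,\dots,v_r,a,b$ with $L(v_j)=\{1,j\}$ and $L(a)=L(b)=\{2,\dots,r\}$. The cost is $q(2q-1)+2(q^2-1)=\Gamma_r$. Let $i\ne j$, and give every other $v_k$ the color $k$. After deleting $v_iv_j$, $ab$ or $av_j$, color $(v_i,v_j,a,b)$ by $(1,1,i,j)$, $(1,j,i,i)$ or $(1,j,j,i)$, respectively. By symmetry, this proves criticality.

By Lemma~\ref{lem:basic}(iii), this obstruction is admissible if $K_{r+1}\nsubseteq H$. The same statement shows that expansions of $Y$ are $K_{r+1}$-free, so $Y$ is admissible otherwise. The remaining assertions follow from Lemma~\ref{lem:expansion} and the inequalities $\Gamma_r<4rq$ and $\Gamma_r<(2q+1)c(2)$.
\end{proof}

\section{Structure and parameters of the extremal graphs}\label{sec:structure}

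\subsection{Reduction to bounded templates}

Set $\varepsilon=1/(10rh)$. Call a partition $(Z,V_1,\dots,V_r)$ of an $n$-vertex graph \emph{good} if each $V_i$ is independent, $||V_i|-n/r|\le\varepsilon n$, and each vertex of $V_i$ has at most $\varepsilon n$ non-neighbors in $\bigcup_{j\ne i}V_j$. In a good partition,
\begin{equation}\label{eq:common}
 \text{any $h$ vertices outside $Z\cup V_i$ have at least $n/(2r)$ common neighbors in $V_i$.}
\end{equation}
We find such a partition by deleting vertices with small eigenvector entries, a method of Nikiforov~\cite{Nik08}.

\begin{lemma}\label{lem:good}
For large $n$, every $G\in\SPEX_{r+1}(n,H)$ has a good partition with $|Z|=O(1)$.
\end{lemma}

\begin{proof}
Let $\eta=\min\{\eta_0/3,\varepsilon/(4r)\}$. Starting from $G$, repeat the following step. If the current graph has order $m$, spectral radius $\rho$, and a nonnegative unit eigenvector $x$ for $\rho$ with some $x_u^2\le(1-\eta)/m$, delete $u$. By the Rayleigh principle and Lemma~\ref{lem:nik}, the spectral radius falls by at most
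\[
 \frac{\rho x_u^2}{1-x_u^2}\le\frac qr\Bigl(1-\frac\eta2\Bigr).
\]
So $qm/r-\rho$ falls by at least $\eta/4$. This quantity starts below $4$ and stays nonnegative. Hence the process stops after deleting a set $Z$ of at most $16/\eta$ vertices.

In the final graph, $\rho>qm/r-4$ and all $x_v^2>(1-\eta)/m$. If $u$ has degree $\theta m$, then Cauchy--Schwarz gives
\[
 \frac{(1-\eta)\rho^2}m\le\rho^2x_u^2\le\theta m\bigl(1-(1-\theta)(1-\eta)\bigr)\le m(\theta+\eta)^2 .
\]
Thus $\theta\ge q/r-3\eta$, and $G-Z$ is $r$-partite by Lemma~\ref{lem:es}. Each color class has size at most $(1/r+3\eta)m$, and hence at least $(1/r-3q\eta)m$. Each vertex therefore misses at most $3r\eta m$ vertices of the other classes.
\end{proof}

The next lemma is proved by Zykov symmetrization~\cite{Zykov} outside a bounded set that prevents $r$-colorability. Arguments of this kind appear in~\cite{Sim74} for the edge problem, and in~\cite{WL}.

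\begin{lemma}\label{lem:sym}
Fix $z$, put $y=(r+1)z$, and let $n$ be large. If $G\in\SPEX_{r+1}(n,H)$ has a good partition with $|Z|\le z$, then $G=T(\bn)$, where $T$ is admissible of order at most $r2^y(3y+2)h$ and $n_i=n/r+O(1)$ for all $i$.
\end{lemma}

\begin{proof}
Let $x\ge0$ be an eigenvector for $\rho=\rho(G)$ with largest entry $1$, and put $W=x(V(G))\ge\rho$. Summing $\rho x_v\le W-x(V_i)$ over $v\in V_i$ gives $x(V_i)\le|V_i|W/(\rho+|V_i|)\le(1/r+\varepsilon)W$. So $\rho x_v\ge(1/2-\varepsilon)\rho-\varepsilon n-z$ for $v\in V_i$, and
\begin{equation}\label{eq:third}
 x_v\ge1/3\qquad(v\notin Z).
\end{equation}
For each $v\in Z$ and each $V_i$ meeting $N(v)$, choose one vertex of $N(v)\cap V_i$. Let $C$ consist of $Z$ and the chosen vertices, so that $|C|\le y$. Put $U_i=V_i\setminus C$ and $U=\bigcup_iU_i$.

\begin{claim}\label{cl:rewire}
If $w\in U$, and rewiring $w$ to $S\ne N(w)$ gives an $H$-free graph, then $x(S)<x(N(w))$.
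\end{claim}

\begin{proof}[Proof of the claim]
By Lemma~\ref{lem:rewire} and extremality, it suffices to show that $\chi(G-w)>r$. Suppose that $G-w$ has an $r$-coloring. By~\eqref{eq:common}, any two vertices of $V_i\setminus\{w\}$ are joined to a common clique of $G-w$ with one vertex in each other $V_j$. So the sets $V_i\setminus\{w\}$ are monochromatic, with distinct colors. If $w\in V_i$, then each of its neighbors in $Z$ also has a neighbor in $C\cap V_i$. Giving $w$ the color of $V_i\setminus\{w\}$ therefore colors $G$ properly, a contradiction.
\end{proof}

Rewiring $w\in U_i$ to $U\setminus U_i$ creates no copy of $H$. Indeed, by~\eqref{eq:common} we could replace $w$ in such a copy by an unused vertex of $V_i$, and obtain a copy in $G$. Claim~\ref{cl:rewire} gives $x(U\setminus U_i)\le x(N(w))\le x(N(w)\cap U)+y$. By~\eqref{eq:third},
\begin{equation}\label{eq:miss}
 \text{each vertex of $U_i$ has at most $3y$ non-neighbors in $U\setminus U_i$.}
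\end{equation}

Split $U_i$ into at most $2^y$ classes according to the neighborhood in $C$. Call a class \emph{large} if it has more than $(3y+1)h$ vertices. For a large class $Q\subseteq U_i$, let $S_Q$ be the union of $U\setminus U_i$ and the neighborhood of $Q$ in $C$. Rewiring any $w\in U_i$ to $S_Q$ creates no copy of $H$, since by~\eqref{eq:miss} an unused vertex of $Q$ could replace $w$.

For $w\in Q$ we have $N(w)\subseteq S_Q$, so Claim~\ref{cl:rewire} forces $N(w)=S_Q$. Two large classes $Q,Q'\subseteq U_i$ would now give $x(S_Q)<x(S_{Q'})<x(S_Q)$. Hence $U_i$ contains exactly one large class $Q_i$.

Let $F=G-\bigcup_iQ_i$ and $L(v)=\{i:N(v)\cap Q_i=\varnothing\}$. The lists are nonempty because $G$ is $H$-free. Then $T=(F,L)$ is admissible, $G=T(\bn)$ with $n_i=|Q_i|$, and $|V(F)|\le y+r2^y(3y+1)h$.

Finally, let $\zeta_i\in[1/3,1]$ be the value of $x$ on $Q_i$. Moving a vertex from $Q_i$ to $Q_j$ gives another expansion of $T$, so Claim~\ref{cl:rewire} yields $\rho\zeta_j-\zeta_i<\rho\zeta_i$. Thus $|\zeta_i-\zeta_j|\le1/\rho$. The eigenvalue equations give $(\rho+n_i)\zeta_i=(\rho+n_j)\zeta_j+O(1)$, whence $n_i-n_j=O(1)$.
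\end{proof}

Applying the lemma twice makes the bound explicit.

\begin{proposition}\label{prop:structure}
For large $n$, every $G\in\SPEX_{r+1}(n,H)$ is a balanced expansion of a reduced admissible obstruction of cost $\gamma(H)$ and order at most $\kappa$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:good} and~\ref{lem:sym} give $G=T(\bn)$, where $T$ and the offsets range over a finite set. In any such representation $\gamma(T)=\gamma(H)$, by Lemma~\ref{lem:expansion} and extremality. So the set $Z$ of exceptional vertices has size at most $2q$, by Lemma~\ref{lem:lower}. Let $V_i$ consist of all vertices of $G$ with list $\{i\}$. By (R1), the partition $(Z,V_1,\dots,V_r)$ is good. Apply Lemma~\ref{lem:sym} again, with $y=2r^2-2$. We obtain a new template $T$ of order at most $2r^34^{r^2}h\le\kappa$. Its cost is again $\gamma(H)$.

Suppose that a vertex $w$ with list $\{i\}$ violates (R2). Then $N(w)$ lies in the neighborhood of $Q_i$, and $T-w$ is an admissible obstruction. Rewiring $w$ to that neighborhood gives an expansion of $T-w$. By Lemma~\ref{lem:rewire}, it does not change $G$, so we may move $w$ into $Q_i$. Repeating this, we may assume (R2). Condition (R3) holds because the cost is minimal.

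Up to a common additive constant, the numbers in the definition of a balanced expansion are $d_i-p_i$. If $d_i-p_i>d_j-p_j+1$, then moving a vertex from $Q_i$ to $Q_j$ decreases $\|P(d-p)\|$ and increases $a_1$. This contradicts extremality, so $G$ is balanced.
\end{proof}

\subsection{The case of one exceptional vertex}

The following lemma restricts the missing edges in this case.

\begin{lemma}\label{lem:one}
Let $G=T(\bn)$ be as in Proposition~\ref{prop:structure}, and suppose that $T$ has only one exceptional vertex $u$. If two vertices of $T$ have list $\{i\}$, then each is adjacent to every vertex with list $\{j\}$, $j\ne i$.
\end{lemma}

\begin{proof}
Let $w$ be one of the two vertices. Both are adjacent to $u$ by (R2), so $T-w$ is an admissible obstruction. Rewire $w$ to the neighborhood of $Q_i$. It loses only the neighbor $u$, whose eigenvector entry is $\omega_u+o(1)$ with $\omega_u<1$. If the assertion failed, it would gain a neighbor with entry $1+o(1)$, contrary to Lemma~\ref{lem:rewire} and extremality.
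\end{proof}

As in~\cite{DDSW,OW}, the remaining ties are resolved by a scalar eigenvalue equation.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
A copy of $H$ in $J_{n,r}(s,t)$ must use the added vertex, and the parts color the rest of the copy. Conversely, a coloring with profile at most $(s,t)$ gives an embedding. So $J_{n,r}(s,t)$ is $H$-free exactly when $(s,t)$ is feasible. In the same way, $Y$ is admissible exactly in cases (i) and (ii); note that profiles have positive entries.

An admissible obstruction of cost $2r-3$ has a single exceptional vertex, with a two-element list, and contains $Y$ up to renaming colors. Together with Lemma~\ref{lem:lower}, this proves the last assertion of the theorem.

Now assume (i) or (ii), and let $G=T(\bn)$ be as in Proposition~\ref{prop:structure}. Its exceptional vertex $u$ has list $\{1,2\}$, say. Let $m_i$ count the vertices of $G$ with list $\{i\}$. Balance says that $m_1+\omega_u,m_2+\omega_u,m_3,\dots,m_r$ differ by at most one. As $0<\omega_u<1$, the $m_i$ are the part sizes of $T_r(n-1)$, and we may assume that $m_1\le m_2$ are the two smallest. By Lemma~\ref{lem:one}, $G$ is $Y_r(n)$ or some $J_{n,r}(s,t)$. In case (ii) no pair is feasible, and we are done. In case (i), the $H$-free graph $J_{n,r}(1,1)$ properly contains $Y_r(n)$, so $G=J_{n,r}(s,t)$.

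The set of feasible pairs is symmetric. It is finite, because an endpoint of a critical edge gives a profile $(1,\beta)$. Let $g_{s,t}(\lambda)$ be the expression in Lemma~\ref{lem:resolvent} for $S=S'$ and $b=(s,t,m_3,\dots,m_r)$. It decreases in $\lambda$, by the Neumann series. The radius $\rho(J_{n,r}(s,t))$ is the solution of $g_{s,t}(\lambda)=\lambda$. Hence the extremal pair maximizes $g_{s,t}(\lambda)$ at $\lambda=\rho(G)$.

At this point, $\lambda+m_i=n+O(1)$, the first term of $g_{s,t}$ is $O(1)$, and
\[
 \sigma:=\sum_i\frac{b_i}{\lambda+m_i}=\frac{r-2}r+O(1/n).
\]
Since $g_{s,t}(\lambda)=\lambda$ for the extremal pair, the second term is $\tau\sigma^2$, where $\tau=\Theta(n)$ does not depend on $(s,t)$. Increasing $s+t$ raises the second term by $\Theta(1)$ and changes the first by $O(1/n)$. So $s+t$ is largest possible.

Now fix $s+t$. If $r\mid n$, then $m_1<m_2$. Increasing $s$ raises $\sigma$ by $\Theta(n^{-2})$ and the second term by $\Theta(1/n)$, while the first changes by $O(n^{-2})$. If $r\nmid n$, then $m_1=m_2$. The second term is then constant, and the first strictly decreases as $s^2+t^2$ grows. This gives the stated rule.
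\end{proof}

\subsection{The largest possible cost}

In this subsection $r\ge3$. Let $T_*=(F,L)$ be a critical obstruction with $\chi(F)>r$ and cost $\gamma_r$, of least possible order. Its proper subgraphs are $r$-colorable, so its minimum degree is at least $r$. Its non-exceptional vertices are independent, by criticality. So at least $r$ vertices are exceptional, and
\begin{equation}\label{eq:twoq}
 \gamma_r\ge r\,c(2)>2q^2=2c(r).
\end{equation}
Two vertices with the same one-element list would be nonadjacent and have no common neighbor. Identifying them would preserve the cost and criticality, and would not lower the chromatic number. Hence the one-element lists are distinct, and $|V(F)|\le2q+r=3r-2$ by Lemma~\ref{lem:lower}.

\begin{lemma}\label{lem:upper}
Every $H$ satisfies $\gamma(H)\le\gamma_r$.
\end{lemma}

\begin{proof}
If $F\nsubseteq H$, then $T_*$ is admissible by Lemma~\ref{lem:basic}(iii). Suppose that $F\subseteq H$. Let $B$ consist of two adjacent vertices $u,v$ with list $[r]$, each having $q$ pendant neighbors with lists $\{1\},\dots,\{q\}$. This is a critical obstruction of order $2r$ and cost $2q^2$.

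A copy of $F$ in an expansion of $B$ would contain all of $B$, and hence at most $r-2$ core vertices. Give the pendant vertices color $1$, give $u,v$ colors $2,3$, and give the core vertices of the copy distinct colors other than $1$. This contradicts $\chi(F)>r$. So $B$ is admissible, and~\eqref{eq:twoq} finishes the proof.
\end{proof}

We next evaluate $\gamma_r$.

\begin{proposition}\label{prop:gamma}
We have $\gamma_3=11$, and $\gamma_r=\Gamma_r$ for all sufficiently large $r$.
\end{proposition}

\begin{proof}
For each edge $uv$ of $F$, fix an $L$-coloring $\varphi_{uv}$ of $F-uv$. It gives $u$ and $v$ the same color. Since $\chi(F)>r$, the vertex $u$ has a neighbor of each other color.

Let $r=3$, so that $c(2)=3$ and $c(3)=4$. The lists $\{1\},\{1,2\},[3],[3]$ on $K_4$ form a critical obstruction of cost $11$. If $\gamma_3\le10$, then $F$ has exactly three exceptional vertices. They form a triangle, and some vertex $w$, with list $\{1\}$ say, is adjacent to all three. Two of the three, $u$ and $v$, have lists $\{1,i\}$ and $\{1,j\}$. The coloring $\varphi_{uv}$ shows that $i=j$. Then $uvw$ is a smaller obstruction, a contradiction.

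From now on $r$ is large, and implicit constants are absolute. Put $I_k=\{v\in V(F):k\in L(v)\}$. By the first paragraph, every vertex has a neighbor in every $I_k$, so $|I_k|\ge2$. Call $k$ \emph{rare} if $|I_k|=2$. Call $v$ \emph{medium} if $3\le|L(v)|\le r-1$, and let $m$ be the number of medium vertices.

\begin{claim}\label{cl:rare}
The sets $I_k$ with $k$ rare are pairwise disjoint, and there are at most $m+1$ of them.
\end{claim}

\begin{proof}[Proof of the claim]
Let $I_k=\{a,b\}$. Then $ab$ is an edge, and any other vertex $v$ is adjacent to $a$, say. In $\varphi_{va}$ the color of $a$ is not $k$, so $v$ is also adjacent to $b$. Thus $a$ and $b$ are adjacent to all other vertices.

Suppose that $I_{k'}=\{a,b'\}$ with $k'\ne k$. Take $\varphi_{bb'}$ if $b\ne b'$, and $\varphi_{bv}$ for a third vertex $v$ otherwise. In this coloring only $a$ can have color $k$ or $k'$, although both colors occur. This proves disjointness.

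If some list is $[r]$, it follows that at most one color is rare. Otherwise, suppose that two of the sets contain no medium vertex. Their four vertices form a clique and have lists of size at most two. Lists from different sets intersect, so all four contain the same further color. This clique has only three colors available, contrary to criticality.
\end{proof}

We have $c(\ell)=(r-2)\ell+1$ for $\ell\in\{2,r\}$, and $c(\ell)=(r-2)(\ell+1)+(\ell-3)(r-1-\ell)$ for all $\ell$. Let $s$ count the one-element lists, and put
\[
 \Sigma=\sum_v|L(v)|=\sum_k|I_k|,\qquad
 E=\sum_{v\text{ medium}}\frac{(|L(v)|-3)(r-1-|L(v)|)}{r-2}.
\]
Since $\gamma_r\le\Gamma_r\le4r(r-2)$, we get $\Sigma-s+m+E\le4r$. The color of a one-element list lies in at least $r$ longer lists. So $sr\le\Sigma-s$, and $s\le4$.

Let $v_0$ have a shortest list $L_0$. Then $|L_0|\le2$, because $(r+1)c(3)>\Gamma_r$. Let $\mu$ count the rare colors outside $L_0$. Substituting $\Sigma=\sum_k|I_k|$ in $\Sigma+m+E\le4r+4$ gives
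\begin{equation}\label{eq:four}
 \Bigl(\sum_{k\in L_0}|I_k|-r\Bigr)+\sum_{k\notin L_0}\max\{|I_k|-3,0\}+(m+1-\mu)+E\le11 .
\end{equation}
All four terms are nonnegative: the first because $v_0$ has at least $r$ neighbors, and the third by Claim~\ref{cl:rare}. Hence $\Sigma=4r-\mu+O(1)$, $m=\mu+O(1)$, and $|I_k|=O(1)$ for $k\notin L_0$.

Call a list \emph{long} if its size exceeds $r/2$, and \emph{short} otherwise. The number $t$ of long lists is $O(1)$. As $E\le11$, each long list misses $O(1)$ colors, and the numbers $|L(v)|-3$ over the short medium lists sum to $O(1)$. A vertex with a short list disjoint from $L_0$ would therefore have degree $O(1)$. So every short list meets $L_0$, and $|V(F)|=r+O(1)$ by~\eqref{eq:four}. Counting $\Sigma$ by vertices gives $\Sigma=2r+m+tr+O(1)$. Thus
\[
 2\mu+tr=2r+O(1).
\]
By Claim~\ref{cl:rare}, $2\mu\le|V(F)|$, so $t\ge1$. A long list contains at most one rare color, so $\mu=O(1)$. It follows that $t=2$, and that all but $O(1)$ lists have size two.

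Suppose that $L_0=\{1\}$, say. Every vertex has $O(1)$ non-neighbors, and each color other than $1$ lies in $O(1)$ lists. So $v_0$ lies in a triangle with vertices $u,v$ having different lists $\{1,i\}$ and $\{1,j\}$. Then $\varphi_{uv}$ gives all three vertices color $1$, which is impossible. Hence all lists have size at least two.

The two vertices $a,b$ with long lists cost $2q^2-O(1)$ together. There are at least $q$ other vertices, each costing at least $2q-1$. This already accounts for $\Gamma_r-O(1)$. One more vertex, or one short list of size at least three, would add at least $2q-3$. So $F=K_{r+1}$, and it has $q$ lists of size two.

These $q$ lists intersect pairwise and have distinct representatives. So they share a color, say $1$, and at least $q-1$ of them are different. Suppose that two are equal, and choose two further vertices $u,v$ with different two-element lists. Then $\varphi_{uv}$ gives $u,v$ color $1$, and so gives the first two vertices the same color, a contradiction. Hence the lists are $L(v_j)=\{1,j\}$ for $2\le j\le r$.

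The list $L(a)$ meets $L(v_j)$, so it does not miss both $1$ and $j$. It does not miss two colors $i,j\ge2$ either, since $\varphi_{v_iv_j}$ uses these two colors on $a$ and $b$. The same holds for $L(b)$. Therefore $\gamma_r\ge q(2q-1)+2(q^2-1)=\Gamma_r$.
\end{proof}

\subsection{Forbidden graphs with prescribed extremal graphs}

Again let $r\ge3$. A template $B$ \emph{fits into} $T$ if, after permuting the colors of $B$, its graph embeds in an expansion of $T$ so that the list of each vertex contains the list of its image. Let $B_0$ be a single edge with lists $\{1\},\{1\}$.

The next lemma excludes finitely many obstructions at once. It uses the known fact that, for $r\ge3$, the $r$-colorings of a set of vertices can be prescribed by an auxiliary graph (see M\"uller~\cite{Muller}). We give the construction that we need.

\begin{lemma}\label{lem:gadget}
Let $B_0,\dots,B_m$ be obstructions of chromatic number at most $r$, with $B_0$ as above, and let $k\ge1$. There is a color-critical $H$ with $\chi(H)=r+1$ such that no $B_j$ is admissible, while every obstruction of order at most $k$ into which no $B_j$ fits is admissible.
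\end{lemma}

\begin{proof}
We build an auxiliary graph $\Omega$, starting from a clique $z_1,\dots,z_r$. In an $r$-coloring, name the colors so that $z_i$ has color $i$. Joining a new vertex to some of the $z_i$ restricts it to any desired set of colors.

Given vertices $u,v$, we can forbid one pair of colors $(a,b)$ on $(u,v)$ without forbidding any other. If $a\ne b$, take a third color $e$ and add a path $uww'v$, with $w$ restricted to $\{a,e\}$ and $w'$ to $\{e,b\}$. If $a=b$, add a vertex $w$ restricted to two colors $e,e'\ne a$, and forbid $(a,e)$ on $(u,w)$ and $(a,e')$ on $(v,w)$.

Add vertices $s_0,\dots,s_m$ restricted to $\{1,2,3\}$, with color $3$ excluded at $s_0$ and color $1$ excluded at $s_m$. Forbid $(1,3)$ on each $(s_j,s_{j+1})$. For each $j$, each vertex $v$ of $B_j$ and each $i\notin L(v)$, add a vertex $t_{j,v,i}$, and forbid $(2,i')$ on $(s_j,t_{j,v,i})$ for all $i'\ne i$. This completes $\Omega$.

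Call $j$ \emph{active} in a coloring if every $t_{j,v,i}$ has color $i$. In every $r$-coloring of $\Omega$ some $s_j$ has color $2$, and then $j$ is active. Conversely, for a given $j$, color $(s_0,\dots,s_m)$ by $(1,\dots,1,2,3,\dots,3)$ with the $2$ at $s_j$. This extends to a coloring of $\Omega$ in which $j$ is active and the vertices $t_{j',v,i}$ with $j'\ne j$ have arbitrarily prescribed colors.

To form $H$, blow up each vertex of $\Omega$ into $k+1$ independent copies. Add disjoint copies of the graphs $B_j$, and join each $v\in V(B_j)$ to all copies of all $t_{j,v,i}$. An $r$-coloring of $H$, restricted to one copy of $\Omega$, would have an active $j$, and would color $B_j$ from its lists. Thus $\chi(H)>r$.

Fix $j$, and color the other graphs $B_{j'}$ properly with $r$ colors, ignoring their lists. By the property of $\Omega$ above, this extends to an $r$-coloring of $H-V(B_j)$ in which the colored neighbors of each $v\in V(B_j)$ avoid $L(v)$. So $H$ lies in an expansion of $B_j$. The case $j=0$ shows that $H$ is color-critical with $\chi(H)=r+1$.

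Finally, suppose that $H$ lies in an expansion of a template $T$ of order at most $k$. Each vertex of $\Omega$ has a copy in the core, and the parts containing these copies define an $r$-coloring of $\Omega$. Let $j$ be active in it. After renaming colors, the image of each $v\in V(B_j)$ has a neighbor in $Q_i$ for every $i\notin L(v)$. So $B_j$ fits into $T$.
\end{proof}

The \emph{skeleton} of a template is the spanning subgraph formed by the edges whose ends have intersecting lists. Call a reduced obstruction \emph{flexible} if any two vertices with disjoint lists are adjacent, and its skeleton has chromatic number at most $r$, even after any one edge is added at an exceptional vertex. The second condition holds, for example, if the skeleton is a tree, or if fewer than $r$ vertices are exceptional.

\begin{theorem}\label{thm:realize}
Let $r\ge3$, let $\mathcal T$ be a finite, possibly empty, family of flexible obstructions, and let $g$ be the minimum of $\gamma_r$ and their costs. There is a color-critical $H$ with $\chi(H)=r+1$ and $\gamma(H)=g$ for which all members of $\mathcal T$ are admissible. If $g<\gamma_r$ and $n$ is large, then $\SPEX_{r+1}(n,H)$ consists exactly of the graphs of largest spectral radius among the $n$-vertex expansions of members of $\mathcal T$.
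\end{theorem}

\begin{proof}
Choose $k\ge2r^2$ larger than the order of every member of $\mathcal T$. Apply Lemma~\ref{lem:gadget} to all obstructions of order at most $k$ and chromatic number at most $r$ that fit into no member of $\mathcal T$. By (R1), these include $B_0$. The members of $\mathcal T$ are then admissible, so $\gamma(H)\le g$ by Lemma~\ref{lem:upper}. If $\gamma(H)=\gamma_r$, we are done. Assume that $\gamma(H)<\gamma_r$, and let $G=T'(\bn)$ be an extremal graph as in Proposition~\ref{prop:structure}.

\begin{claim}\label{cl:fit}
Let $B$ be an obstruction contained in the skeleton of $T'$, with no isolated vertex, order at most $k$, and $\chi(B)\le r$. Then $\gamma(H)=g$. Moreover, up to permuting colors, $B$ is isomorphic, with its lists, to a subgraph of the skeleton of some $T\in\mathcal T$ that contains all exceptional vertices of $T$.
\end{claim}

\begin{proof}[Proof of the claim]
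As $B$ is admissible, it fits into some $T\in\mathcal T$. The image contains every exceptional vertex of $T$, since otherwise (R3) would give a coloring of $B$ from its lists. Hence
\[
 g\le\gamma(T)\le\gamma(B)\le\gamma(H)\le g .
\]
The function $c$ is strictly increasing on $[r]$, so the embedding preserves all lists. The edges of $B$ thus go to edges whose ends have intersecting lists. No such edge meets the core.
\end{proof}

Take a critical obstruction $B\subseteq T'$. By (R3), it contains all exceptional vertices of $T'$, of which there are at most $2q$. By (R1) and Lemma~\ref{lem:basic}(iii), it lies in the skeleton and has order at most $2q(r+1)\le k$. Also $\chi(B)\le r$, since its cost is less than $\gamma_r$. So the claim applies to $B$.

Add the remaining skeleton edges of $T'$ to $B$ one at a time. Each has an exceptional end, so it brings at most one new vertex. If the claim applies before a step, then after the step the order is at most $k$, and the chromatic number is at most $r$ by flexibility. So the claim applies at every step. By (R2), the last graph is the whole skeleton of $T'$.

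We may therefore regard this skeleton as a subgraph of the skeleton of some $T\in\mathcal T$ whose remaining vertices are non-exceptional. Identify these remaining vertices with distinct core vertices of $G$ having the same lists. In an expansion of $T$, all pairs with disjoint lists are adjacent. Hence $G$ is a spanning subgraph of an expansion $G'$ of $T$.

A component of $G'$ avoiding the core would have all its lists equal to $[r]$ and would lie in the $r$-colorable skeleton, contrary to (R3). So $G'$ is connected, and extremality gives $G=G'$. All expansions of members of $\mathcal T$ are $H$-free and non-$r$-partite, and the theorem follows.
\end{proof}

\section{Proofs of the main theorems, applications, and counterexamples}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expansions listed in the theorem are $H$-free and non-$r$-partite. By Proposition~\ref{prop:structure}, they include every extremal graph. For each residue of $n$ modulo $r$, they arise from a fixed finite set of pairs $(T,d)$, all with $a_0=-\gamma(H)/(rq)$. By Lemma~\ref{lem:expansion}(i) and (iii), for large $n$ their spectral radii are ordered, including ties, as the stated vectors are ordered lexicographically. The bound on the number of exceptional vertices is in Lemma~\ref{lem:lower}.
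\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The statements on $\gamma_r$ follow from Lemma~\ref{lem:lower} and Proposition~\ref{prop:gamma}. By Lemma~\ref{lem:upper}, $\gamma(H)$ is always a sum of the stated form. The value $\gamma_r$ occurs, by Theorem~\ref{thm:realize} with $\mathcal T=\varnothing$.

For the other values, define a template $C(\ell_1,\dots,\ell_m)$. Take a path $u_1\cdots u_m$ with $L(u_j)=[\ell_j]$. Attach to $u_j$ a pendant vertex with list $\{i\}$ for each $3\le i\le\ell_j$. Attach a further pendant vertex with list $\{1\}$ to $u_1$. Attach another to $u_m$, with list $\{2\}$ for odd $m$ and $\{1\}$ for even $m$. Finally, join all pairs with disjoint lists.

The path must alternate between colors $1$ and $2$, and the conditions at its two ends are incompatible. Deleting any $u_j$ removes the conflict. The skeleton is a tree, so this is a flexible obstruction of cost $\sum_jc(\ell_j)$. Apply Theorem~\ref{thm:realize}.
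\end{proof}

The following example shows how the classification is used beyond Theorem~\ref{thm:closed}. The corresponding edge problem was solved by Yuan, Liu and Zhou~\cite{YLZ}.

\begin{example}
Let $H$ be the wheel whose rim has odd length at least five, so that $r=3$. For large $n$, every graph in $\SPEX_4(n,H)$ arises from $T_3(n-1)$ by joining a new vertex to the vertices of a triangle and then deleting two edges of that triangle. In particular, $\spex_4(n,H)=2(n-1)/3+O(1/n)$.

Indeed, these graphs are expansions of an obstruction of cost $4$. They are $H$-free because all their neighborhoods are bipartite. A rim vertex gives the profile $(1,1)$ with nonadjacent neighbors, so $\gamma(H)=4$ by Theorem~\ref{thm:closed}. An extremal template therefore has one exceptional vertex $u$, with list $[3]$. The set $N(u)$ contains no three-vertex path with three different lists, since such a path would give a copy of $H$ with $u$ on the rim. By Lemma~\ref{lem:one}, $N(u)$ has exactly three vertices. It spans at most one edge, and extremality forces exactly one.
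\end{example}

We next show that the uniqueness found in~\cite{DDSW} is special to three-chromatic graphs.

\begin{corollary}\label{cor:many}
For every $r\ge3$ and $k\ge1$, there is a color-critical $H$ with $\chi(H)=r+1$ such that $\SPEX_{r+1}(n,H)$ contains more than $k$ non-isomorphic graphs for all large $n$.
\end{corollary}

\begin{proof}
For $0\le a\le k$, define a template $T^{(a)}$ as follows. Take adjacent vertices $u,v$ with list $[r]$. Give each of them $2k$ neighbors with list $\{i\}$ for every $i\le r-1$. Of these, $a$ with list $\{1\}$ and $2k-a$ with list $\{2\}$ are common neighbors, and no others are. Join all pairs with disjoint lists. Both $u$ and $v$ are forced to take color $r$, and $T^{(a)}$ is a flexible obstruction of cost $2q^2<\gamma_r$. Apply Theorem~\ref{thm:realize} to $\{T^{(0)},\dots,T^{(k)}\}$.

Deleting $u,v$ from an expansion leaves a complete $r$-partite graph. Fix its part sizes. By Lemma~\ref{lem:resolvent} and the Schur determinant formula, the characteristic polynomial of the expansion does not depend on $a$. So every $T^{(a)}$ has an extremal expansion. In it, $u$ and $v$ are the only vertices of bounded degree, and their common neighborhood spans $a(2k-a)$ edges. These $k+1$ graphs are therefore pairwise non-isomorphic.
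\end{proof}

Wu and Lu~\cite{WL} obtained a linear gap in Conjecture~\ref{conj} for $r=4$. Our last result gives one for every $r\ge3$. Together with~\cite{DDSW}, it shows that the conjecture fails for every chromatic number.

\begin{corollary}\label{cor:FL}
For every $r\ge3$, there is a color-critical $H$ with $\chi(H)=r+1$ such that every $G\in\SPEX_{r+1}(n,H)$ satisfies
\[
 e(G)\le\ex_{r+1}(n,H)-\frac{r-2}r\,n+O(1).
\]
\end{corollary}

\begin{proof}
A balanced $n$-vertex expansion of a fixed template has $e(T_r(n))-\frac nr\sum_v(|L(v)|-1)+O(1)$ edges. Apply Theorem~\ref{thm:realize} to $C(r,r)$ and $C(2,\dots,2)$, the latter with $r$ entries. By~\eqref{eq:twoq}, the first is cheaper and costs less than $\gamma_r$. So $G$ is an expansion of $C(r,r)$, and $e(G)=e(T_r(n))-2qn/r+O(1)$. The second is admissible, so $\ex_{r+1}(n,H)\ge e(T_r(n))-n-O(1)$.
\end{proof}

\end{document}
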